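\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sG}{\mathsf G}
\newcommand{\sw}{\mathsf w}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Non-uniqueness of weak solutions to the three-dimensional Cahn--Hilliard--Darcy--Forchheimer system\\ for every Forchheimer exponent}
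\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the Cahn--Hilliard--Darcy--Forchheimer system for a two-phase flow with a soluble surfactant in a smooth bounded three-dimensional domain. A sufficiently superlinear drag is known to give global strong solutions for this system, and to give uniqueness of weak solutions for the Navier--Stokes equations. We prove that no Forchheimer exponent and no Forchheimer coefficient make the present system well posed in its energy space. If the mobility of the phase field is below a threshold that does not depend on the Forchheimer term, there are initial data, arbitrarily close in $H^1$ to a homogeneous mixture, from which a continuum of weak solutions starts. There is no external force. All these solutions satisfy the energy identity, stay away from the pure phases, are strong for positive times, and have bounded velocity. The proof rests on the construction of a motionless, discretely self-similar solution with an instability so fast that the corresponding velocity vanishes uniformly at the initial time.
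\end{abstract}

\section{Introduction}

Grasselli, Ouyang, Poiatti and Wu \cite{GOPW} constructed global weak solutions to a diffuse-interface model for two fluids and a surfactant in a porous medium, with the Darcy--Forchheimer law as momentum balance. Grasselli, Ouyang and Wu \cite{GOW} then showed that the Forchheimer drag has a regularizing effect. For constant coefficients and Forchheimer exponent $r\ge3$, they obtained global strong solutions in three dimensions for large data. Both papers draw a parallel with the Navier--Stokes--Brinkman--Forchheimer equations, whose weak solutions are regular and unique once the exponent is large enough \cite{KZ}. One is led to ask whether a large exponent also makes the two-phase model well posed in the energy space. We show that the answer is negative for every exponent.

\subsection{Model description}

Let $\Omega\subset\R^3$ be a smooth bounded domain with outer normal $\mathbf n$. We study the system of \cite{GOPW,GOW} with constant mobilities and without reaction or nonlocal terms:
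\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\nu(\phi,\psi)\bm u+\eta(\phi,\psi)|\bm u|^{r-2}\bm u+\nabla p=\mu_\phi\nabla\phi+\mu_\psi\nabla\psi,\qquad \operatorname{div}\bm u=0,\\
&\partial_t\phi+\bm u\cdot\nabla\phi=m_\phi\Delta\mu_\phi,\qquad \mu_\phi=-\Delta\phi+\partial_\phi\mathcal F(\phi,\psi),\\
&\partial_t\psi+\bm u\cdot\nabla\psi=m_\psi\Delta\mu_\psi,\qquad \mu_\psi=-\beta\Delta\psi+\partial_\psi\mathcal F(\phi,\psi),
\end{aligned}\right.
\end{equation}
in $\Omega\times(0,T)$, together with
\begin{equation}\label{bc}
\bm u\cdot\mathbf n=\partial_{\mathbf n}\phi=\partial_{\mathbf n}\mu_\phi=\partial_{\mathbf n}\psi=\partial_{\mathbf n}\mu_\psi=0\ \text{ on }\partial\Omega,\qquad (\phi,\psi)|_{t=0}=(\phi_0,\psi_0).
\end{equation}
Here $\bm u$ is the seepage velocity and $p$ the pressure. The phase field $\phi$ and the surfactant concentration $\psi$ take values in $\mathcal O=(-1,1)\times(0,1)$. In the applications $\mathcal F=F_\phi(\phi)+F_\psi(\psi)+G(\phi,\psi)$, with Flory--Huggins potentials $F_\phi,F_\psi$ and a polynomial $G$. The free energy
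\[
E(\phi,\psi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+\frac\beta2|\nabla\psi|^2+\mathcal F(\phi,\psi)\Big)\dd x
\]
obeys the identity
\begin{equation}\label{energy}
E(\phi(t),\psi(t))+\int_0^t\!\!\int_\Omega\big(\nu|\bm u|^2+\eta|\bm u|^r+m_\phi|\nabla\mu_\phi|^2+m_\psi|\nabla\mu_\psi|^2\big)\dd x\dd\tau=E(\phi_0,\psi_0).
\end{equation}

\subsection{Related literature}

The weak solutions of \cite{GOPW} satisfy \eqref{energy}. In \cite{GOW}, uniqueness is proved for strong solutions that are strictly separated from the pure phases. Without the surfactant and the Forchheimer term, \eqref{sys} is the Cahn--Hilliard--Hele--Shaw system of \cite{LLG}. For that system, Giorgini, Grasselli and Wu \cite{GGW} proved uniqueness of weak solutions in two dimensions for matched viscosities, and Giorgini \cite{G} developed the strong theory for unmatched viscosities. None of these works decides uniqueness of weak solutions in three dimensions.

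The idea of deducing non-uniqueness from an unstable self-similar solution is due to Jia and \v Sver\'ak \cite{JS}. For the Navier--Stokes equations it was carried out with a force by Albritton, Bru\'e and Colombo \cite{ABC}, who also transferred it to bounded domains \cite{ABC2}, and without a force, with computer assistance, by Hou, Wang and Yang \cite{HWY}. Section \ref{sec:nonlinear} follows this scheme. Cascades that carry information from infinitely small scales to large ones are used in \cite{P,CP,HQSZ}, and Coiculescu \cite{C} uses unstable radial rings for the unforced planar Euler equations. The local instability that we use is a relative of the resistive instabilities of plasma physics \cite{FKR}. We rely on none of the results of these papers.

\subsection{Summary of results and strategy of the proof}

Theorem \ref{main} gives a continuum of weak solutions with the same initial data, for every $r>2$ and every $\eta$. Dimensional analysis suggests the opposite. A variation of $\phi$ of order one over a length $\ell$ is smoothed out in a time $\ell^4$. It exerts a force of order $\ell^{-3}$, which drives a velocity of order at most $\ell^{-3/(r-1)}$. For $r>2$ the fluid moves by much less than $\ell$ during that time, so transport looks negligible at small scales.

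However, the Forchheimer term acts on large velocities, not on large gradients of $\phi$. A radial phase field exerts a force that is balanced by the pressure, however singular the field is, and its small perturbations obey Darcy's law. A perturbation of amplitude $t^\lambda$ at the scale $t^{1/4}$ has a velocity of order $t^{\lambda-3/4}$. If $\lambda<3/4$, the Forchheimer term dominates as $t\to0$. If $\lambda>3/4$, it is negligible. We therefore need a self-similar solution that is \emph{motionless} and has a growth exponent \emph{above $3/4$}. This is the content of Theorem \ref{instab}.

That solution consists of thin concentric shells of radii $\rho^n$, $n\in\mathbb Z$, each filled with fine ripples. Stretched ripples decay more slowly than their neighbours, and then expand at their expense. A shell thus amplifies any strain imposed on it. It also emits a potential flow, which strains the next, larger shell. If $\Gamma$ measures the strength of the ripples, the amplification grows faster than any power of $\Gamma$, while the transfer costs a power of $\rho$. We prove the amplification with a monotone quadratic form of Lorentzian signature. No numerical computation is involved.

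Section \ref{sec:results} contains the statements. Section \ref{sec:cell} studies one shell in the limit of infinitely fine ripples. Theorem \ref{instab} is proved in Section \ref{sec:linear} and Theorem \ref{main} in Section \ref{sec:nonlinear}. The appendix contains a lemma on wave packets.

\section{Main Results}\label{sec:results}

\subsection{Preliminaries and notation}

We write $\|\cdot\|$ for the $L^2$ norm, $V=H^1(\Omega)$ and $W=\{f\in H^2(\Omega):\partial_{\mathbf n}f=0\}$. The operator $A$ is $-\Delta$ with domain $W$. The Helmholtz projections in $\R^3$ and in $\Omega$ are $\PP$ and $\PP_\Omega$. The latter is bounded in $L^4(\Omega)$ and in $W^{1,4}(\Omega)$. The radial variable is $s=|x|$, and a prime on a function of $s$ means $\partial_s$. The mean value over $\mathbb T=\R/2\pi\mathbb Z$ is $\av{\cdot}$.

\subsection{Statements of the main results}

\begin{assumption}\label{ass}
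The constants satisfy $r>2$ and $\beta,m_\phi,m_\psi>0$. The functions $\mathcal F,\nu,\eta$ are smooth in $\mathcal O$, with $\nu>0$ and $\eta\ge0$.
\end{assumption}

We use the notion of solution of \cite{GOPW}.

\begin{definition}
A weak solution to \eqref{sys}--\eqref{bc} on $[0,T]$ consists of
\[
\bm u\in L^r(0,T;\bm L^r_\sigma(\Omega)),\quad \phi,\psi\in C([0,T];V)\cap L^2(0,T;W)\cap H^1(0,T;V^*),\quad\mu_\phi,\mu_\psi\in L^2(0,T;V),
\]
such that $(\phi,\psi)\in\mathcal O$ almost everywhere, \eqref{sys}--\eqref{bc} hold in the weak sense, and \eqref{energy} holds for all $t\in[0,T]$.
\end{definition}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $(\phi_*,\psi_*)\in\mathcal O$. There is $m_*>0$, depending only on $\Omega$, $\nu$ and $(\phi_*,\psi_*)$, such that the following holds if $m_\phi\le m_*$. For all $x_0\in\Omega$ and $\varepsilon_0>0$ there is
\[
\phi_0\in V\cap C^\infty(\overline\Omega\setminus\{x_0\}),\qquad \phi_0=\phi_*\ \text{ outside }B_{\varepsilon_0}(x_0),\qquad\|\phi_0-\phi_*\|_V\le\varepsilon_0,
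\]
and there is $T>0$, such that \eqref{sys}--\eqref{bc} with initial data $(\phi_0,\psi_*)$ has a family of weak solutions on $[0,T]$, indexed by $\varsigma\in[-1,1]$, with these properties.
\begin{itemize}
\item[(1)] No two of the solutions coincide on any interval $(0,T')$, $0<T'\le T$.
\item[(2)] The pair $(\phi,\psi)$ takes values in a compact subset of $\mathcal O$. For every $t_0\in(0,T)$,
\[
\phi,\psi\in L^\infty(t_0,T;H^3(\Omega))\cap L^2(t_0,T;H^5(\Omega))\cap H^1(t_0,T;V),\qquad \bm u\in L^\infty(t_0,T;W^{1,4}(\Omega)).
\]
\item[(3)] $\|\bm u(t)\|_{L^\infty(\Omega)}\le Ct^{\kappa}$ for an absolute constant $\kappa>0$.
\end{itemize}
If $\nu$ is constant, one can take $m_*=c_*(1-|\phi_*|)^2/\nu$ with an absolute constant $c_*>0$.
\end{theorem}

In particular, the strong solutions of \cite{GOW} cannot be extended to the energy space by continuity.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, there are two sequences of uniformly separated initial data in $(H^3(\Omega)\cap W)^2$ with the same limit in $V^2$, and a time $t_1>0$, such that the corresponding separated strong solutions exist on $[0,t_1]$ and have different limits at time $t_1$.
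\end{corollary}

\begin{remark}
Under the hypotheses of \cite[Theorem 2.1]{GOPW}, each solution in Theorem \ref{main} extends to a global weak solution. For constant positive $\nu,\eta$ and $r\ge3$, under the hypotheses of \cite[Theorem 2.1]{GOW}, it extends to a solution that is strong for all $t>0$. By (3), no integrability condition on the velocity, not even boundedness, implies uniqueness.
\end{remark}

\begin{remark}
The threshold $m_*$ does not depend on $r$, $\eta$, $\beta$, $m_\psi$ or $\mathcal F$. We do not compute it, and the proof makes it extremely small. The datum $\phi_0$ is discontinuous at $x_0$, so our results do not decide whether smooth solutions with Darcy's law can develop singularities.
\end{remark}

Theorem \ref{main} is a consequence of the following linear result.

\begin{theorem}\label{instab}
There are $\rho>6$, $\lambda\in(\frac34,1)$ and a radial function $\Phi_0\in C^\infty(\R^3\setminus\{0\})$, with $\Phi_0(\rho x)=\Phi_0(x)$ and $\Phi_0=0$ near $\{2\le|x|\le\rho/2\}$, such that the following holds for $\Phi(t)=e^{-t\Delta^2}\Phi_0$. The equation
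\begin{equation}\label{lin}
\partial_t\varphi+\Delta^2\varphi=\mathcal B\varphi,\qquad \mathcal B\varphi:=\nabla\Phi\cdot\PP(\Delta\varphi\nabla\Phi+\Delta\Phi\nabla\varphi),
\end{equation}
has a nonzero solution $\varphi_*\in C((0,\infty);H^3(\R^3))$ with $\varphi_*(\rho x,\rho^4t)=-\rho^{4\lambda}\varphi_*(x,t)$.
\end{theorem}

\section{Analysis of an Averaged Problem}\label{sec:cell}

The equations in this section are derived from \eqref{lin} in Lemma \ref{lem:hom}. Let $\theta_0\ge1$ be a large parameter and put
\[
\Gamma=e^{2\theta_0},\qquad a(t)=\sqrt\Gamma\,e^{-t}.
\]
In this section $c,C$ are absolute constants. Here and in Section \ref{sec:linear}, $\sP$ stands for any quantity of the form $C\Gamma^C$ with $C$ absolute.

\subsection{The cell problem}

Let $\mathbb X$ be the space of pairs $X=(\xi,\Psi)$ with $\xi\in\R$ and $\Psi=\sum_{n=1,3,5,\dots}\Psi_n\cos ny\in H^1(\mathbb T)$. The number $\xi$ is the mean strain of the ripples, and $\Psi$ is the change of their profile. With $\omega=-\Psi_1-\xi/4$, define a Hilbert norm and a quadratic form by
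\[
|X|^2=\xi^2+\omega^2+\frac12\sum(n^2-1)\Psi_n^2,\qquad Q(X)=-2\xi\omega+\frac12\sum(n^2-1)\Psi_n^2 .
\]
For an even $\pi$-periodic $\sigma\in L^2(\mathbb T)$, let $\tilde\sigma$ be the primitive of $\sigma-\av\sigma$ with zero mean. Set
\begin{gather*}
L_0X=(0,\ \Psi-\Psi_{yyyy}-4\xi\cos y),\qquad \mathcal J\sigma=(\av\sigma,\ -\tilde\sigma\sin y),\\
\sw(X)=-\xi\sin^2y+\Psi_y\sin y-\Psi\cos y,\qquad L(\theta)=L_0+e^{2\theta}\mathcal J\sw,\qquad X_0=\mathcal J1=(1,0).
\end{gather*}
The operator $\mathcal J\sw$ is bounded in $\mathbb X$, and $L_0$ generates an analytic semigroup with $\|e^{tL_0}\|\le C(1+t)$. Let $S(t,t')$ be the evolution operator of $\partial_tX=L(\theta_0-t)X$.

\begin{lemma}\label{lem:cell}
For an unbounded set of values of $\theta_0$, there are a number $N_0\ge c\exp(c\Gamma^{2/5})$ and a nondecreasing function $g\ge1$ such that
\begin{gather}
\|S(t,t')\|\le\sP\frac{g(t)}{g(t')}\quad(0\le t'\le t),\qquad g(t)\le N_0e^{t/2},\qquad g(1/\Gamma)\le\sP,\label{Sup}\\
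\int_0^\infty a(t)^2\av{\sw(S(t,0)X_0)}\dd t\ge N_0/\sP.\label{Slow}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1: the dissipation identity.} Put $q=\Psi_{yy}+\Psi-2\xi\cos y$. Direct computation gives
\[
\sw_y=q\sin y,\qquad\av\sw=\omega-\xi/4,\qquad\xi=-\av{q\cos y},\qquad L_0X=(0,q-q_{yy}),
\]
and the bilinear form of $Q$ is $Q(X,\hat X)=-\hat\xi\av{\sw}-\av{q\hat\Psi}$. Integrating by parts, we get
\begin{equation}\label{Qsym}
Q(X,\mathcal J\sigma)=-\av{\sw\sigma},\qquad Q(X,L(\theta)\hat X)=-\av{q\hat q+q_y\hat q_y}-e^{2\theta}\av{\sw\hat\sw}.
\end{equation}
Thus $L(\theta)$ is symmetric with respect to $Q$, and the form
\[
\mathcal D_\theta(X)=-Q(X,L(\theta)X)=\av{q^2+q_y^2}+e^{2\theta}\av{\sw^2}
\]
is positive for $X\ne0$. Since $q$ controls $\xi$ and the coefficients $\Psi_n$ with $n\ge3$, we have $\mathcal D_\theta(X)\ge c|X|^2$ for $\theta\ge-1$.

Let $\theta\ge0$ and $\ell=e^{-2\theta/5}$. Let $\vartheta$ be a standard cut-off, equal to $1$ within $\ell/2$ of $\pi\mathbb Z$ and to $0$ beyond the distance $\ell$. Then $-\xi=\av{q\vartheta\cos y}+\av{\sw_y(1-\vartheta)\cot y}$, so that
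\[
|\xi|\le C\ell\|q\|_{L^\infty}+C\ell^{-3/2}\|\sw\|\le Ce^{-2\theta/5}\mathcal D_\theta(X)^{1/2}.
\]
Consequently
\begin{equation}\label{Qgrow}
-Q(X)\le2\xi\omega=\tfrac12\xi^2+2\xi\av\sw\le Ce^{-4\theta/5}\mathcal D_\theta(X).
\end{equation}

\textbf{Step 2: a dominant adjoint solution.} Let $U(\theta,\theta')$, $\theta\ge\theta'$, be the evolution operator of $\partial_\theta Z=L(\theta)Z$. By \eqref{Qsym}, $S(t,t')$ is the $Q$-adjoint of $U(\theta_0-t',\theta_0-t)$. These two operators have the same norm, because $Q$ is represented by an isometry of $\mathbb X$. Duhamel's formula and Gronwall's lemma give
\begin{equation}\label{Ucrude}
\|U(\theta,\theta')\|\le C(1+\theta-\theta')\ \text{ if }\theta\le0,\qquad \|U(\theta,\theta')\|\le C\ \text{ if }\theta\ge0,\ \theta-\theta'\le e^{-2\theta}.
\end{equation}
Along solutions, $\partial_\theta Q=-2\mathcal D_\theta$. Hence $U$ preserves the cone $\mathcal C=\{Q\le0,\ \xi+\omega\ge0\}$. On this cone $\xi,\omega\ge0$ and $|X|\le\xi+\omega\le\sqrt2|X|$.

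The vector $Z_0=(0,-\cos y)$ lies in $\mathcal C$ and satisfies $L_0Z_0=0$ and $Q(Z_0,X)=-\xi$. Since $\partial_{\theta'}U(\theta,\theta')Z_0=-e^{2\theta'}U(\theta,\theta')\mathcal J\sw(Z_0)$, the limit
\[
Z(\theta)=\lim_{\theta'\to-\infty}U(\theta,\theta')Z_0
\]
exists. It is a solution in $\mathcal C$ that tends to $Z_0$ as $\theta\to-\infty$. So $N(\theta)=(-Q(Z(\theta)))^{1/2}$ is positive and increasing. By \eqref{Qgrow}, $\partial_\theta N\ge ce^{4\theta/5}N$ for $\theta\ge0$. This gives the lower bound for $N_0:=N(\theta_0)/N(0)$.

For $\theta\ge0$, integrate $\partial_\theta N^2=2\mathcal D_\theta\ge c|Z|^2$ over $[\theta-e^{-2\theta},\theta]$ and use \eqref{Ucrude}. Writing $\xi_Z$ for the first component of $Z$, and noting that $N^2\le2\xi_Z|Z|$, we obtain
\begin{equation}\label{ZN}
N(\theta)\le|Z(\theta)|\le Ce^\theta N(\theta),\qquad \xi_Z(\theta)\ge ce^{-\theta}N(\theta).
\end{equation}

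\textbf{Step 3: proof of \eqref{Sup}.} Let $0\le\theta'\le\theta\le\theta_0$, $|X|=1$ and $\gamma=N(\theta')^2/(4|Z(\theta')|)$. Both vectors $Z(\theta')\pm\gamma X$ lie in $\mathcal C$, and hence so do $Z(\theta)\pm\gamma U(\theta,\theta')X$. Bounding the norms of the latter by the linear functional $\xi+\omega$ and adding, we find $\gamma|U(\theta,\theta')X|\le\sqrt2|Z(\theta)|$. By \eqref{ZN},
\[
\|U(\theta,\theta')\|\le\sP N(\theta)/N(\theta').
\]
Together with \eqref{Ucrude} and \eqref{ZN}, this proves \eqref{Sup} for $g(t)=e^{t/2}N(\theta_0)/N((\theta_0-t)_+)$.

\textbf{Step 4: proof of \eqref{Slow}.} The first component $\xi(t)$ of $S(t,0)X_0$ satisfies $\partial_t\xi=a^2\av\sw$, so the integral in \eqref{Slow} equals $\xi(\infty)-1$. By duality and \eqref{Qsym},
\[
\xi(\infty)=-\lim_{t\to\infty}Q(Z_0,S(t,0)X_0)=-Q(Z(\theta_0),X_0)=\av{\sw(Z(\theta_0))}=\Gamma^{-1}\partial_\theta\xi_Z(\theta_0).
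\]
By \eqref{ZN}, $e^{-\theta}\xi_Z(\theta)\to\infty$. Hence $\partial_\theta\xi_Z(\theta_0)\ge\xi_Z(\theta_0)$ for an unbounded set of $\theta_0$. For large $\theta_0$ in this set, \eqref{Slow} follows from \eqref{ZN}.
\end{proof}

From now on $\theta_0$ belongs to this set.

\subsection{The response of a thin shell}

Let $\EE$ be the Hilbert space of functions on $(0,\infty)$ with $\|v\|_\EE^2=\int(s^4|v'|^2+4s^2v^2)\dd s<\infty$. Put $J=(\frac12,3)$. For $w,n\in L^2(J)$, extended by zero, define $v=\mathcal V(w,n)\in\EE$ by
\[
(v,\hat v)_\EE=\int(s^4w\hat v'+4s^2n\hat v)\dd s\qquad\forall\,\hat v\in\EE.
\]
Explicitly,
\begin{equation}\label{green}
v(s)=\frac{1}{5s^4}\int_0^s(\varrho^4w+4\varrho^3n)\dd\varrho+\frac{4s}5\int_s^\infty(\varrho^{-2}n-\varrho^{-1}w)\dd\varrho .
\end{equation}
On $J$, both $v$ and $v'-w$ are obtained from $(w,n)$ by integral operators with bounded kernels. With $\mathsf e_+=s^{-4}$ and $\mathsf e_-=s$, we have $v=c_+(v)\mathsf e_+$ for $s\ge3$ and $v=c_-(v)\mathsf e_-$ for $s\le\frac12$. This defines the numbers $c_\pm(v)$.

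Set $\epsilon=N_0^{-1/2}$ and $I=[1,1+\epsilon]$. For $t'\ge0$ and $j\in\{+,-\}$, consider the linear system for $X(s,t)\in\mathbb X$ and $\zeta(s,t)\in\R$, where $s\in I$ and $t\ge t'$:
\begin{equation}\label{macro}
\left\{\begin{aligned}
&\partial_tX=L(\theta_0-t)X+(\bar v'-\bar w)X_0,\qquad\partial_t\zeta=\bar v,\\
&\bar w=\mathbf 1_Ia^2\av{\sw(X)},\qquad\bar v=\mathcal V\big(\bar w,-\tfrac12\mathbf 1_Ia^2\zeta\big),\\
&X(t')=\mathsf e_j'X_0,\qquad\zeta(t')=\mathsf e_j .
\end{aligned}\right.
\end{equation}
The coupling terms are bounded operators, so this problem is well posed in $C(I;\mathbb X\times\R)$ and in $L^2(I;\mathbb X\times\R)$. Define the $2\times2$ matrix $K(t,t')$ by $K_{ij}(t,t')=c_i(\bar v(t))$ for $t\ge t'$, and $K=0$ for $t<t'$. It is continuous for $t>t'$.

\begin{lemma}\label{lem:shell}
For large $\theta_0$ there are a number $\sG\ge N_0^{1/2}/\sP$ and a function $\mathsf k$ with $\int_0^\infty\mathsf k\dd t=-\sG$ such that
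\begin{gather}
|K(t,t')|+|\mathsf k(t)|\le\sP\sG e^{-t},\qquad |K(t,t')|\le\sP\ \text{ if }t\le1/\Gamma,\label{K1}\\
\int_0^\infty|K_{++}(t,t')-\mathsf k(t)|(1+t)\dd t\le\sP\sG(\epsilon+t').\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
Let $M(t)=\sup_I(|X|+|\zeta|)$. By \eqref{green}, the quantities $|c_\pm(\bar v)|$, $\sup_I|\bar v|$ and $\sup_I|\bar v'-\bar w|$ are at most $C\epsilon a^2M$. Duhamel's formula and \eqref{Sup} give
\[
\frac{M(t)}{g(t)}\le\sP+\epsilon\sP\int_{t'}^te^{-2\tau}\frac{M(\tau)}{g(\tau)}\dd\tau .
\]
Since $\epsilon\sP\to0$ as $\theta_0\to\infty$, it follows that $M\le\sP g$ and $|K|\le\epsilon\sP e^{-2t}g$. It also follows that
\[
|X-\mathsf e_j'S(t,t')X_0|+|\zeta-\mathsf e_j|\le\epsilon\sP g(t).
\]
Moreover $|S(t,t')X_0-S(t,0)X_0|\le t'\sP g(t)$, because $|L(\theta)X_0|\le\sP$ for $\theta\le\theta_0$. Define
\[
\mathsf k(t)=-\tfrac45\log(1+\epsilon)\,a(t)^2\av{\sw(S(t,0)X_0)},\qquad\sG=-\int_0^\infty\mathsf k\dd t .
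\]
By \eqref{Slow}, $\sG\ge\epsilon N_0/\sP\ge1$. Now \eqref{K1} follows from \eqref{Sup}. Finally,
\[
K_{++}=\frac{a^2}5\int_I\big(s^4\av{\sw(X)}-2s^3\zeta\big)\dd s,\qquad\text{so}\qquad|K_{++}-\mathsf k|\le\epsilon\sP e^{-2t}\big(1+(\epsilon+t')g(t)\big)
\]
for $t\ge t'$. For $t<t'$ we use the bound on $\mathsf k$. This proves \eqref{K2}.
\end{proof}

\section{Proof of Theorem \ref{instab}}\label{sec:linear}

Define $\rho$ by
\begin{equation}\label{rho}
\rho^{17/2}=\sG .
\end{equation}
Both $\rho$ and $1/\epsilon$ grow faster than any power of $\Gamma$. The wavelength of the ripples is $2\pi h$, where $h>0$ is chosen last. In this section $C$ may depend on $\theta_0$, but not on $h$.

\subsection{The background solution}

Choose $\vartheta_h\in C_c^\infty(1,1+\epsilon)$, equal to $1$ on $[1+\sqrt h,1+\epsilon-\sqrt h]$, with $|\partial_s^j\vartheta_h|\le C_jh^{-j/2}$. Put
\begin{equation}\label{packet}
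\Theta^0(t)=e^{-h^4t\Delta^2}\big[-h\sqrt\Gamma\,s\,\vartheta_h(s)\cos(s/h)\big],\qquad\Theta^n(x,t)=\Theta^0(\rho^{-n}x,\rho^{-4n}t).
\end{equation}
The functions $\Theta^n(0)$ have disjoint supports. So $\Theta=\sum_{n\in\mathbb Z}\Theta^n$ is a bounded solution of $\partial_t\Theta+h^4\Delta^2\Theta=0$. We take $\Phi(x,t)=(6h^4)^{-1/2}\Theta(x,h^{-4}t)$. In the time variable of $\Theta$, equation \eqref{lin} reads
\begin{equation}\label{linh}
\partial_t\varphi+h^4\Delta^2\varphi=-\bm v\cdot\nabla\Theta,\qquad\bm v=-\tfrac16\PP(\Delta\varphi\nabla\Theta+\Delta\Theta\nabla\varphi).
\end{equation}
With zero initial datum, this is the equation $\bm v=\mathcal K[\Theta,\Theta]\bm v$, where
\[
\mathcal K[\Theta_1,\Theta_2]\bm v(t)=\frac16\int_0^t\PP\big(\nabla\Theta_1(t)\,\Delta+\Delta\Theta_1(t)\,\nabla\big)e^{-h^4(t-t')\Delta^2}(\bm v\cdot\nabla\Theta_2)(t')\dd t' .
\]

Fix a real spherical harmonic $Y$ of degree two with unit norm in $L^2(S^2)$. For radial backgrounds, all these operators preserve the form
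\[
\varphi=sf(s)Y,\qquad\bm v=v(s)Y\frac xs+\frac{(s^2v)'}{6s}\nabla_{S^2}Y .
\]
We identify $\bm v$ with $v$, and note that $\|\bm v\|^2=\frac16\|v\|_\EE^2$. Let $D_0=\partial_s^2+4s^{-1}\partial_s$ and $D=D_0-4s^{-2}$. Then $\Delta\varphi=s(Df)Y$, and $-D$ is the self-adjoint operator in $L^2(s^4\mathrm ds)$ associated with the form $\|\cdot\|_\EE^2$. If the background has radial derivative $sb$, its Laplacian has radial derivative $sD_0b$. The field under $\PP$ in \eqref{linh} is then, up to a gradient,
\[
s^2(bDf-fD_0b)Y\frac xs=s^{-2}\big((s^4w)'-4s^2bf\big)Y\frac xs,\qquad w=bf'-fb'.
\]
So for $b$ supported in $J$, system \eqref{linh} becomes
\begin{equation}\label{radial}
\partial_tf+h^4D^2f=-bv,\qquad v=\mathcal V(bf'-fb',bf).
\end{equation}

\subsection{One shell}

Let $\tilde\Theta^0$ be the compactly supported approximation of $\Theta^0$ from Lemma \ref{lem:packet}, and let $b=\partial_s\tilde\Theta^0/s$. By \eqref{radial}, $\mathcal K[\tilde\Theta^0,\tilde\Theta^0]$ is the Volterra operator with kernel
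\[
\mathcal A_h(t,t')v=\mathcal V(bf'-fb',bf)(t),\qquad f(t)=-e^{-h^4(t-t')D^2}(b(t')v).
\]
It depends only on $v|_J$. Let $\mathcal S_h$ be the sum of $\mathcal A_h$ and all its Volterra iterates. Thus
\begin{equation}\label{resolvent}
v_0(t)=\int_0^t\mathcal S_h(t,t')\mathsf e(t')\dd t'\qquad\text{solves}\qquad v_0=\mathcal K[\tilde\Theta^0,\tilde\Theta^0](\mathsf e+v_0).
\end{equation}
Put $K^h_{ij}(t,t')=c_i(\mathcal S_h(t,t')\mathsf e_j)$ for $t\ge t'$, and $K^h=0$ for $t<t'$.

\begin{lemma}\label{lem:hom}
For small $h$, $\|\mathcal S_h(t,t')\|_{H^1(J)\to\EE}\le Ce^{-t/2}$. If $h\to0$ and $t'_h\to t'<t$, then $K^h(t,t'_h)\to K(t,t')$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the uniform bound.} Let $\mathsf m$ be the convolution of an even mollifier with $\pi^{-1}\mathbf 1_{[-\pi/2,\pi/2]}$. Then $\mathsf n(y)=\mathbf 1_{y>0}-\int_{-\infty}^y\mathsf m$ is odd and has compact support. For $\pi$-periodic $\sigma$,
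\begin{equation}\label{moll}
\mathsf m*\sigma=\av\sigma,\qquad\mathsf n*\sigma=\tilde\sigma .
\end{equation}
Write $\mathsf m_h=h^{-1}\mathsf m(\cdot/h)$, and similarly for other kernels, and let $\partial=h\partial_s$. Given $v\in H^1(J)$, put $\zeta=\mathsf m_h*v$. On the support of $b$,
\[
v-\zeta=h\,\mathsf n_h*v',\qquad\partial^j\zeta'=(\mathsf m^{(j)})_h*v' .
\]
We remove from $f$ the part that merely displaces the ripples, by writing $f=-\zeta b+h\chi$. Then
\begin{equation}\label{wchi}
bf'-fb'=-\zeta'b^2+b\,\partial\chi-\chi\,\partial b,\qquad bf=-\zeta b^2+hb\chi .
\end{equation}
The operators $D^2$ and $D_0^2$ have the same terms of order four and three. By Leibniz' rule and Lemma \ref{lem:packet},
\begin{equation}\label{chi}
\begin{aligned}
&(\partial_t+h^4D^2)\chi=h^{-1}(\partial_t+h^4D^2)(\zeta b)=\sum_{j=1}^4\binom4j\partial^{j-1}\zeta'\,\partial^{4-j}b+O\big(he^{-t/2}\|v\|_{H^1(J)}\big),\\
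&\chi(t')=-b(t')\,\mathsf n_h*v',
\end{aligned}
\end{equation}
where the error is measured in $L^2$ and is supported in $J$. The semigroup $e^{-\tau h^4D^2}$ is a contraction in $L^2(s^4\mathrm ds)$ and in $\EE$. Its norm from the first space to the second is at most $h^{-1}\tau^{-1/4}$. Hence
\[
\|\chi(t)\|_{L^2(J)}+\|\partial\chi(t)\|_{L^2(J)}\le C\|v\|_{H^1(J)}.
\]
By \eqref{wchi}, $\|\mathcal A_h(t,t')\|\le Ce^{-t/2}$. The $n$-fold Volterra product is then bounded by $C^ne^{-t/2}/(n-1)!$, which gives the bound on $\mathcal S_h$.

\textbf{Step 2: the limit of $\mathcal A_h$.} We use strong two-scale convergence \cite{A}. Call $\varpi(s,y)$ a test function if it is a trigonometric polynomial in $y$ with coefficients in $C_c^\infty(J)$. For $F_h\in L^2(J)$ and $F\in L^2(J\times\mathbb T)$, with the normalized measure on $\mathbb T$, write $F_h\leadsto F$ if
\[
\|F_h-\varpi(s,s/h)\|\to\|F-\varpi\|\qquad\text{for every test function }\varpi .
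\]
This implies $F_h\rightharpoonup\av F$ in $L^2(J)$. It is preserved by sums, and by dominated integration in a parameter. If operators $T_h$ are uniformly bounded, $T$ is bounded, and $T_h\varpi(s,s/h)\leadsto T\varpi$ for all test functions, then $F_h\leadsto F$ implies $T_hF_h\leadsto TF$, by density. This applies in three cases.
\begin{itemize}
\item Multiplication by $\partial^jb(t_h)$, where $t_h\to t$, tends to multiplication by $\mathbf 1_Ia(t)\sin^{(j)}y$. This follows from Lemma \ref{lem:packet}.
\item Convolution with $\mathsf n_h$ or $(\mathsf m^{(j)})_h$ tends to convolution in $y$ with $\mathsf n$ or $\mathsf m^{(j)}$.
\item For $j\le1$ and $\tau_h\to\tau>0$, the operator $\partial^je^{-\tau_hh^4D^2}$ tends to $\partial_y^je^{-\tau\partial_y^4}$. Indeed, the function $(e^{-\tau\partial_y^4}\varpi)(s,s/h)$ solves the equation of the semigroup up to $O(h)$ in $L^2$.
\end{itemize}
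Suppose now that $v_h\to\bar v$ in $L^2(J)$ and $v_h'\leadsto\sigma$, where $\sigma$ is even and $\pi$-periodic in $y$. Let $t_h'\to t'<t$. By \eqref{moll}, $\zeta'\leadsto\av\sigma$ and $\partial^j\zeta'\leadsto0$ for $j\ge1$. So Duhamel's formula for \eqref{chi} gives $\partial^j\chi(t)\leadsto\mathbf 1_Ia(t)\partial_y^j\Psi(t)$ for $j\le1$, where
\[
\partial_t\Psi=\Psi-\Psi_{yyyy}-4\av\sigma\cos y,\qquad\Psi(t')=-\tilde\sigma\sin y .
\]
In other words, $X:=(\av\sigma,\Psi(t))=e^{(t-t')L_0}\mathcal J\sigma$. By \eqref{wchi} and \eqref{green}, $\mathcal A_h(t,t_h')v_h$ converges in $L^2(J)$ to
\[
\bar v_0=\mathcal V\big(\mathbf 1_Ia^2\av{\sw(X)},-\tfrac12\mathbf 1_Ia^2\bar v\big).
\]
The coefficients $c_\pm$ converge as well, and the derivative converges in the two-scale sense to
\begin{equation}\label{sigma0}
\sigma_0=\bar v_0'+\mathbf 1_Ia^2\big(\sw(X)-\av{\sw(X)}\big),
\end{equation}
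which is again even and $\pi$-periodic.

\textbf{Step 3: conclusion.} By Step 2 and dominated convergence, each term of the series $\mathcal S_h(t,t_h')\mathsf e_j$ converges in this sense. By Step 1, so does the sum. Its limit $(\bar v_0,\sigma_0)(t)$ solves the limiting Volterra equation. That is, \eqref{sigma0} holds with $\bar v_0=\mathcal V(\mathbf 1_Ia^2\av{\sw(X)},-\frac12\mathbf 1_Ia^2\zeta)$ and
\[
X(t)=e^{(t-t')L_0}\mathsf e_j'X_0+\int_{t'}^te^{(t-\tau)L_0}\mathcal J\sigma_0(\tau)\dd\tau,\qquad\zeta(t)=\mathsf e_j+\int_{t'}^t\bar v_0(\tau)\dd\tau .
\]
This is the mild form of \eqref{macro}.
\end{proof}

\subsection{The cascade}

Let $\Lambda=-\rho^{4\lambda}$ vary in the interval $[-2\rho^{7/2},-\frac12\rho^{7/2}]$. For large $\rho$ we have $\lambda\in(\frac34,1)$. Let $\mathcal Z_\Lambda$ be the space of locally bounded measurable functions $v:(0,\infty)\to\EE$ such that
\[
v(\rho s,\rho^4t)=\Lambda\rho^{-3}v(s,t).
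\]
We identify it with $L^\infty(1,\rho^4;\EE)$. Its elements satisfy $\|v(t)\|_\EE\le Ct^{\lambda-3/8}\|v\|_{\mathcal Z_\Lambda}$. It suffices to find $\Lambda$ and a nonzero $v\in\mathcal Z_\Lambda$ with $v=\mathcal K[\Theta,\Theta]v$. Indeed,
\[
\varphi(t)=-\int_0^te^{-h^4(t-t')\Delta^2}(\bm v\cdot\nabla\Theta)(t')\dd t'
\]
then lies in $C((0,\infty);H^3)$, solves \eqref{linh}, and satisfies $\varphi(\rho x,\rho^4t)=\Lambda\varphi(x,t)$. It is nonzero because $\bm v$ is.

\smallskip
\textbf{Step 1: negligible interactions.} Let $\tilde\Theta^n(x,t)=\tilde\Theta^0(\rho^{-n}x,\rho^{-4n}t)$ and $\tilde\Theta=\sum\tilde\Theta^n$. We claim that
\begin{equation}\label{err}
\mathcal E:=\mathcal K[\Theta,\Theta]-\sum_{n\in\mathbb Z}\mathcal K[\tilde\Theta^n,\tilde\Theta^n]\quad\text{has norm }O(h^N)\text{ on }\mathcal Z_\Lambda,\text{ for every }N.
\end{equation}
Put $[\Theta]=\sup_t(t^{1/4}\|\nabla\Theta\|_{L^\infty}+t^{1/2}\|\nabla^2\Theta\|_{L^\infty})$. The smoothing estimates for $e^{-t\Delta^2}$ give $\|\mathcal K[\Theta_1,\Theta_2]\|\le Ch^{-2}[\Theta_1][\Theta_2]$. By Lemma \ref{lem:packet}, $[\tilde\Theta]\le C/h$ and $[\Theta-\tilde\Theta]=O(h^N)$. So it remains to estimate $\sum_n\mathcal K[\tilde\Theta^n,\tilde\Theta-\tilde\Theta^n]$.

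The supports of $\tilde\Theta^n$ and $\tilde\Theta-\tilde\Theta^n$ are at distance at least $\rho^n/6$, and the kernel of $e^{-\Delta^2}$ is a Schwartz function. Between these supports, $\nabla^je^{-h^4\tau\Delta^2}$ therefore has norm at most $C_Nh^N\rho^{-n(N+j)}$ in $L^2$, for $\tau\le\rho^4$. For $t\ge1$ and $j=1,2$ we also have $|\nabla^j\tilde\Theta^n(t)|\le Ch^{-1}\rho^{-nj}\exp(-\rho^{-4n}/2)$. The resulting bounds are summable over $n\in\mathbb Z$, and \eqref{err} follows.

\smallskip
\textbf{Step 2: a fixed point formulation.} The unknown is $\mathbf x=(d_+,d_-,v^\flat)$, where $d_\pm$ are real functions of time and $v^\flat\in\mathcal Z_\Lambda$. Given $\mathbf x$, define $v_0$ by \eqref{resolvent} with $\mathsf e=d_+\mathsf e_++d_-\mathsf e_-+v^\flat$. Set
\[
v_n(s,t)=(\Lambda\rho^{-3})^nv_0(\rho^{-n}s,\rho^{-4n}t),\qquad v=v^\flat+\sum_{n\in\mathbb Z}v_n,\qquad c_\pm(t)=c_\pm(v_0(t)).
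\]
On $J$ we have $\sum_{n\ne0}v_n=\hat d_+\mathsf e_++\hat d_-\mathsf e_-$, where
\begin{equation}\label{dhat}
\hat d_+(t)=\sum_{n\ge1}(\Lambda\rho)^{-n}c_+(\rho^{4n}t),\qquad\hat d_-(t)=\sum_{n\ge1}(\Lambda\rho^{-4})^nc_-(\rho^{-4n}t).
\end{equation}
Define the linear map $\mathcal T\mathbf x=(\hat d_+,\hat d_-,\mathcal Ev)$.

Suppose that $\mathcal T\mathbf x=\mathbf x$. Then $v=\mathsf e+v_0$ on $J$, so $v_0=\mathcal K[\tilde\Theta^0,\tilde\Theta^0]v$. By scaling, $v_n=\mathcal K[\tilde\Theta^n,\tilde\Theta^n]v$, and hence $v=\mathcal K[\Theta,\Theta]v$. If $v=0$, then $v_0=0$ and $v^\flat=0$, so $\mathbf x=0$. It therefore suffices to find a nonzero fixed point of $\mathcal T$. We use the norm
\[
\|\mathbf x\|=\|d\|_1+h\|d\|_{L^\infty}+h^{-1}\|v^\flat\|_{\mathcal Z_\Lambda},\qquad\|d\|_1=\int_0^\infty\big(|d_+|(1+\rho t)+\rho^{1/4}|d_-|e^{-t/4}\big)\dd t .
\]

By Lemma \ref{lem:hom},
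\[
\|v_0(t)\|_\EE\le Ce^{-t/4}\min\big\{\|d\|_1+\|v^\flat\|_{\mathcal Z_\Lambda},\ t(\|d\|_{L^\infty}+\|v^\flat\|_{\mathcal Z_\Lambda})\big\}.
\]
Since $|\Lambda|<\rho^4$, the first bound gives $\|\hat d\|_1+\|\hat d\|_{L^\infty}\le C(\|d\|_1+\|v^\flat\|_{\mathcal Z_\Lambda})$. The second shows that $\sum v_n$ converges, with $\|v\|_{\mathcal Z_\Lambda}\le Ch^{-1}\|\mathbf x\|$. All the series converge uniformly in $\Lambda$, so $\mathcal T$ is continuous in $\Lambda$ in operator norm. These bounds and \eqref{err} also show that all parts of $\|\mathcal T\mathbf x\|$ are $O(h)\|\mathbf x\|$, except for the contribution of $d$ to $\|\hat d\|_1$.

\smallskip
\textbf{Step 3: $\mathcal T$ is close to an operator of rank one.} For this last contribution we take $v^\flat=0$, so that $c_i(t)=\sum_j\int K^h_{ij}(t,t')d_j(t')\dd t'$. By \eqref{rho}, $|\Lambda|\rho^5\ge\sG/2$. A change of variables gives
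\begin{gather*}
\int_0^\infty|(\Lambda\rho)^{-n}c_+(\rho^{4n}t)|(1+\rho t)\dd t\le\Big(\frac2\sG\Big)^n\int_0^\infty|c_+|(1+t)\dd t,\\
\int_0^\infty|\hat d_-|e^{-t/4}\dd t\le\int_0^\infty|c_-|\,\mathsf W\dd t,\qquad\mathsf W(t)=\sum_{n\ge1}|\Lambda|^ne^{-\rho^{4n}t/4}.
\end{gather*}
Up to absolute constants, $\int_0^\infty\mathsf W\le\rho^{-1/2}$ and $\int_{1/\Gamma}^\infty\mathsf W\le e^{-\rho^4/(4\Gamma)}$. By Lemma \ref{lem:hom} and dominated convergence,
\[
\sup_{t'\ge0}\,e^{t'/4}\int_0^\infty|K^h-K|(t,t')\,(1+t+\mathsf W(t))\dd t\to0\qquad(h\to0),
\]
uniformly in $\Lambda$. So we may replace $K^h$ by $K$, at the cost of an error $o(1)\|d\|_1$. We now apply Lemma \ref{lem:shell} and measure each term in the norm $\|\cdot\|_1$.
\begin{itemize}
\item By \eqref{K1}, $\int|K(t,t')|\mathsf W(t)\dd t\le\sP\rho^{-1/2}e^{-t'/4}$. So $\hat d_-$ has norm at most $\sP\rho^{-1/4}\|d\|_1$.
\item By \eqref{K1}, the part of $\hat d_+$ that comes from $d_-$ has norm at most $\sP\rho^{-1/4}\|d\|_1$. The terms with $n\ge2$ in $\hat d_+$ have norm at most $\sP\sG^{-1}\|d\|_1$.
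\item By \eqref{K2}, the remaining term of $\hat d_+$ differs from $(\Lambda\rho)^{-1}\mathsf k(\rho^4t)\int d_+$ by at most $\sP(\epsilon+\rho^{-1})\|d\|_1$.
\end{itemize}
Let $\mathbf k=(\rho^{-9/2}\mathsf k(\rho^4t),0,0)$ and $\mathbf l(\mathbf x)=\int_0^\infty d_+\dd t$. Then $\mathbf l(\mathbf k)=-1$, $\|\mathbf l\|\le1$, and $\|\mathbf k\|\le\sP$ for small $h$. We have shown that
\[
\mathcal T\mathbf x=\rho^{7/2}\Lambda^{-1}\,\mathbf l(\mathbf x)\,\mathbf k+\mathcal T_1\mathbf x,\qquad\|\mathcal T_1\|\le\sP(\epsilon+\rho^{-1/4})+o(1)\quad(h\to0).
\]

Fix first $\theta_0$ large and then $h$ small. Then $\mathbf x_\Lambda=(1-\mathcal T_1)^{-1}\mathbf k$ is well defined and continuous in $\Lambda$, and $|\mathbf l(\mathbf x_\Lambda)+1|\le\frac14$. By the intermediate value theorem, there is $\Lambda$ with $\Lambda\rho^{-7/2}=\mathbf l(\mathbf x_\Lambda)$. For this value, $\mathbf x_\Lambda$ is a nonzero fixed point of $\mathcal T$. This completes the proof of Theorem \ref{instab}. \qed

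\section{Proof of Theorem \ref{main}}\label{sec:nonlinear}

Fix $\rho,\lambda,\Phi,\varphi_*$ as in Theorem \ref{instab}. Since $|\nabla^j\Phi_0|\le C_j|x|^{-j}$, convolution with the biharmonic heat kernel gives
\begin{equation}\label{Phi}
|\nabla^j\Phi(x,t)|\le C_j(|x|+t^{1/4})^{-j}.
\end{equation}
Let $T\le1$ and $\alpha>0$. On $\R^3$ or on $\Omega$, we use the spaces with norms
\[
\|\varphi\|_{\cX^\alpha}=\sup_{0<t\le T}t^{-\alpha-3/8}\big(\|\varphi(t)\|+t^{15/16}\|\varphi(t)\|_{H^{15/4}}\big),\qquad\|F\|_{\cY^\alpha}=\sup_{0<t\le T}t^{5/8-\alpha}\|F(t)\| .
\]
By the Gagliardo--Nirenberg inequalities,
\begin{equation}\label{GN}
\|\varphi(t)\|_{W^{j,p}}\le Ct^{\alpha-\frac j4+\frac3{4p}}\|\varphi\|_{\cX^\alpha}\qquad\text{for }j\le3,\ p\in\{2,4\},\text{ and for }j\le2,\ p=\infty .
\end{equation}
The Duhamel operators of $\partial_t+\Delta^2$ on $\R^3$ and of $\partial_t+A^2$ on $\Omega$ map $\cY^\alpha$ to $\cX^\alpha$, with bounds independent of $T$. We call the second one $\mathcal G$.

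\begin{lemma}\label{lem:R}
There is $\alpha\in(\frac34,\lambda)$ and a linear map $\mathcal R:\cY^\alpha(\R^3)\to\cX^\alpha(\R^3)$, bounded independently of $T$, such that $\varphi=\mathcal RF$ solves $\partial_t\varphi+\Delta^2\varphi=\mathcal B\varphi+F$.
\end{lemma}

\begin{proof}
By \eqref{Phi}, $\|\mathcal B\varphi\|\le C(t^{-1/2}\|\Delta\varphi\|+t^{-3/4}\|\nabla\varphi\|)$. So \eqref{lin} is well posed in $L^2$ from any positive time, with the usual smoothing. Let $\mathcal M$ map $\varphi(\cdot,1)$ to $\varphi(\rho\,\cdot,\rho^4)$. The coefficients of $\mathcal B(t)$ decay at infinity, so $\mathcal B(t):H^3\to L^2$ is compact. By Duhamel's formula, $\mathcal M$ is the sum of a compact operator and an operator of norm at most $\rho^{-3/2}$. Hence its spectrum outside the unit disc is finite. Choose $\alpha\in(\frac34,\lambda)$ such that the circle of radius $\rho^{4\alpha}$ contains no point of the spectrum.

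Extend $F$ by zero for $t>T$. In terms of $\varphi_n=\varphi(\rho^n\cdot,\rho^{4n})$, the equation reads $\varphi_{n+1}=\mathcal M\varphi_n+F_n$ for $n\in\mathbb Z$, where $\|F_n\|\le C\rho^{4\alpha n}\|F\|_{\cY^\alpha}$. Sum forward on the spectral subspace inside the circle, and backward on the one outside. This gives a solution with $\|\varphi_n\|\le C\rho^{4\alpha n}\|F\|_{\cY^\alpha}$. Smoothing over two consecutive periods gives the bound in $\cX^\alpha$.
\end{proof}

We keep this $\alpha$ and note that $\|\varphi_*\|_{\cX^\alpha}\le CT^{\lambda-\alpha}$. Put
\[
\kappa=\alpha-\tfrac34,\qquad\gamma=\min\{\tfrac14,\ \kappa(r-2),\ \lambda-\alpha\}>0 .
\]
Below, $C_0$ denotes constants that depend only on $\Omega$, $\nu$ and $(\phi_*,\psi_*)$. Constants $C$ may depend on everything except $T$. The proof has five steps.

\smallskip
\textbf{Step 1: normalization.} Let $\nu_*=\nu(\phi_*,\psi_*)$ and $\delta=\sqrt{\nu_*m_\phi}$. Take $m_\phi t$ and $\bm u/m_\phi$ as the new time and velocity, and put $z_1=(\phi-\phi_*)/\delta$ and $z_2=\sqrt\beta(\psi-\psi_*)/\delta$. The potential contributes only a gradient to the force, so \eqref{sys}--\eqref{bc} becomes
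\begin{equation}\label{norm}
\left\{\begin{aligned}
&\partial_tz_i+k_iA^2z_i=\Delta\mathsf g_i(z)-\bm u\cdot\nabla z_i,\qquad i=1,2,\\
&\bm u=-\PP_\Omega\big(\mathsf f(z)+\mathsf D(z,\bm u)\big),
\end{aligned}\right.
\end{equation}
where $k_1=1$, $k_2=\beta m_\psi/m_\phi$, $\mathsf g(0)=0$ and
\[
\mathsf f(z)=\Delta z_1\nabla z_1+\Delta z_2\nabla z_2,\qquad\mathsf D(z,\bm u)=\nu_1(z)\bm u+\eta_1(z)|\bm u|^{r-2}\bm u,\qquad\nu_1=\nu/\nu_*-1 .
\]
All functions $z$ below satisfy $|z_1|\le M$, for an absolute constant $M$, and $|z_2|\le CT^{1/4}$. We require $\delta M\le(1-|\phi_*|)/2$. For small $T$, the pair $(\phi,\psi)$ then stays in a compact subset of $\mathcal O$, where $\mathsf g,\nu_1,\eta_1$ are smooth.

\smallskip
\textbf{Step 2: a motionless background.} Assume $x_0=0$. Choose $R=\rho^{-n}$ so small that $B_{6R}\subset\Omega\cap B_{\varepsilon_0}$. Let $\Phi_0^R=\Phi_0\mathbf 1_{B_{2R}}$ and $\phi_0=\phi_*+\delta\Phi_0^R$. This function is smooth away from the origin. Since $\|\Phi_0^R\|_{H^1}\le C_0R^{1/2}$, it has the required properties for small $R$. Let $\Phi^R=e^{-t\Delta^2}\Phi_0^R$. It satisfies \eqref{Phi}, and it is smooth and rapidly decreasing outside $B_R$, uniformly for $t\le1$. All spatial derivatives of $\Phi-\Phi^R$ are bounded.

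We first solve $\partial_tz_i+k_i\Delta^2z_i=\Delta\mathsf g_i(z)$ in $\R^3$ with datum $(\Phi_0^R,0)$. If $z-(\Phi^R,0)$ lies in the unit ball of $\cX^{1/4}$, then
\[
\|\Delta\mathsf g(z)\|\le C(\|\Delta z\|+\|\nabla z\|_{L^4}^2)\le Ct^{-1/8}.
\]
If $z,\hat z$ satisfy $|\nabla^jz|+|\nabla^j\hat z|\le Ct^{-j/4}$ for $j\le2$, then for every $\alpha'>0$,
\begin{equation}\label{potential}
\|\Delta\mathsf g(z)-\Delta\mathsf g(\hat z)\|_{\cY^{\alpha'}}\le CT^{1/2}\|z-\hat z\|_{\cX^{\alpha'}} .
\end{equation}
For small $T$, the contraction principle gives a solution $z^\circ$ in that ball. It is radial, by uniqueness.

Suppose that the $H^3$ norm of $z^\circ(t)$ outside a ball $B_{R'}$, $R'\ge2R$, is $O(t^\sigma)$. This holds for $\sigma=-\frac38$. Multiply $z^\circ$ by a cut-off that vanishes on $B_{R'}$. The product has zero initial datum and solves the linear equation with a source that is $O(t^\sigma)$ in $L^2$. So the $H^3$ norm outside any larger ball is $O(t^{\sigma+1/4})$. After finitely many steps we get $\|z^\circ(t)\|_{H^3(|x|>3R)}\le Ct$.

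Let $\vartheta\in C_c^\infty(B_{5R})$ be radial and equal to $1$ on $B_{4R}$, and set $\bar z=\vartheta z^\circ$. Since $\bar z$ is radial, $\mathsf f(\bar z)$ is a gradient. Thus
\begin{equation}\label{residual}
\PP_\Omega\mathsf f(\bar z)=0,\qquad\|\partial_t\bar z_i+k_iA^2\bar z_i-\Delta\mathsf g_i(\bar z)\|\le Ct .
\end{equation}
Moreover, on $\Omega$,
\begin{equation}\label{zbar}
|\nabla^j(\bar z-(\Phi,0))|\le Ct^{(1-j)/4}\ \ (j=1,2),\qquad\|\nabla^3\bar z\|_{L^4}\le Ct^{-9/16}.
\end{equation}

\textbf{Step 3: the Forchheimer law is a small perturbation.} Let $z=\bar z+\varphi$, with $\varphi=(\varphi_1,\varphi_2)$ in the unit ball of $\cX^\alpha(\Omega)^2$, and let $\mathsf h=\mathsf f(z)-\mathsf f(\bar z)$. By \eqref{residual}, the momentum equation is
\begin{equation}\label{mom}
\bm u=-\PP_\Omega(\mathsf h+\mathsf D(z,\bm u)).
\end{equation}
Consider the norm $|\bm u|_t=t^{-3/16}(\|\bm u\|_{L^4}+t^{1/4}\|\bm u\|_{W^{1,4}})$. It controls $\|\bm u\|_{L^\infty}$, and $\PP_\Omega$ is bounded in it, both uniformly in $t$. From \eqref{Phi}, \eqref{GN} and \eqref{zbar},
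\[
|\mathsf h|_t\le Ct^{\alpha-3/4}=Ct^\kappa,\qquad|\nu_1(z)|+t^{1/4}|\nabla(\nu_1(z))|\le C_0\delta+CT^{1/4}.
\]
It is here that $\alpha>\frac34$ is needed. On a ball $|\bm u|_t\le C't^\kappa$ we have
\[
|\mathsf D(z,\bm u)|_t\le(C_0\delta+CT^\gamma)|\bm u|_t,\qquad|\mathsf D(z,\bm u)-\mathsf D(z,\hat{\bm u})|\le(C_0\delta+CT^\gamma)|\bm u-\hat{\bm u}|\ \text{ pointwise}.
\]
For small $\delta$ and $T$, the right side of \eqref{mom} therefore maps such a ball into itself and is a contraction in $L^2$. The ball is closed in $L^2$. So \eqref{mom} has a solution $\bm u[\varphi]$ with
\begin{equation}\label{ubound}
|\bm u[\varphi]|_t\le Ct^\kappa .
\end{equation}

For scalar $f$, put $\mathsf h_0(f)=\Delta f\nabla\Phi+\Delta\Phi\nabla f$, so that $\|\mathsf h_0(f)\|\le C_0t^{\alpha-3/8}\|f\|_{\cX^\alpha}$. Consider Lipschitz constants with respect to $\varphi\in\cX^\alpha$, with values in the norm $\sup_tt^{3/8-\alpha}\|\cdot\|$. By \eqref{GN} and \eqref{zbar}, that of $\mathsf h-\mathsf h_0(\varphi_1)$ is at most $CT^\gamma$. Also $\|\mathsf D(z,\bm u)-\mathsf D(\hat z,\bm u)\|\le Ct^\kappa\|z-\hat z\|$. Subtracting two copies of \eqref{mom}, we find that the Lipschitz constant of $\bm u[\varphi]$ is at most $C_0+CT^\gamma$. Hence that of $\bm u[\varphi]+\PP_\Omega\mathsf h_0(\varphi_1)$ is at most $C_0\delta+CT^\gamma$.

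Let $\mathcal B_\Omega f=\nabla\Phi\cdot\PP_\Omega\mathsf h_0(f)$. By \eqref{potential}--\eqref{zbar}, system \eqref{norm} takes the form
\begin{equation}\label{reduced}
\partial_t\varphi_1+A^2\varphi_1=\mathcal B_\Omega\varphi_1+\mathcal N_1(\varphi),\qquad\partial_t\varphi_2+k_2A^2\varphi_2=\mathcal N_2(\varphi).
\end{equation}
Here $\|\mathcal N_i(0)\|_{\cY^\alpha}\le CT^\gamma$. As maps from the unit ball of $\cX^\alpha$ to $\cY^\alpha$, the terms $\mathcal N_1$ and $\mathcal N_2$ have Lipschitz constants at most $C_0\delta+CT^\gamma$ and $CT^\gamma$ respectively. If $\nu$ is constant, all the terms $C_0\delta$ are absent.

\smallskip
\textbf{Step 4: construction of the solutions.} For $F\in\cY^\alpha(\Omega)$, extended by zero, and $\varsigma\in[-1,1]$, put
\begin{equation}\label{ansatz}
\varphi^\infty=\mathcal RF+\varsigma\varphi_*,\qquad\varphi_1=\mathcal G(F+\mathcal B\varphi^\infty).
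\end{equation}
We claim that
\begin{equation}\label{glue}
\|\mathcal B_\Omega\varphi_1-\mathcal B\varphi^\infty\|_{\cY^\alpha(\Omega)}\le CT^{1/4}\mathsf N,\qquad\mathsf N:=\|F\|_{\cY^\alpha}+\|\varphi^\infty\|_{\cX^\alpha}.
\end{equation}
Indeed, $\varphi_1-\varphi^\infty$ solves the homogeneous biharmonic heat equation in $\Omega$, with zero initial datum. The commutator $[\Delta^2,\vartheta]$ is of order three, so $\|\vartheta(\varphi_1-\varphi^\infty)\|_{\cX^\alpha}\le CT^{1/4}\mathsf N$. Outside $B_R$, the coefficients of $\mathsf h_0$ are bounded. Hence $\mathsf h_1=\mathbf 1_\Omega\mathsf h_0(\varphi_1)$ satisfies
\[
\|\mathsf h_1-\mathsf h_0(\varphi^\infty)\|_{L^2(\R^3)}\le CT^{1/4}t^{\alpha-3/8}\mathsf N .
\]
The field $\PP_\Omega\mathsf h_1-\PP\mathsf h_1$ is the gradient of a harmonic function in $\Omega$, so it is bounded on $B_R$ by $C\|\mathsf h_1\|$. Since $|\nabla\Phi|\le C/|x|$, its product with $\nabla\Phi$ has norm at most $Ct^{\alpha-3/8}\mathsf N$ in $L^2(\Omega)$. These two estimates give \eqref{glue}.

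With \eqref{ansatz}, system \eqref{reduced} becomes a fixed point problem for $(F,\varphi_2)\in\cY^\alpha\times\cX^\alpha$:
\[
F=\mathcal B_\Omega\varphi_1-\mathcal B\varphi^\infty+\mathcal N_1(\varphi),\qquad\varphi_2(t)=\int_0^te^{-k_2(t-\tau)A^2}\mathcal N_2(\varphi)(\tau)\dd\tau .
\]
Note that $\|\varphi_1\|_{\cX^\alpha}\le C_0(\|F\|_{\cY^\alpha}+T^{\lambda-\alpha})$. On a small ball, whose radius depends only on $C_0$, the right side has Lipschitz constant at most $C_0\delta+CT^\gamma$. Its value at the origin is $O(T^\gamma)$. We fix $m_*$ so that $C_0\delta\le\frac14$ and the earlier conditions on $\delta$ hold, and then take $T$ small. For constant $\nu$, the only condition on $\delta$ is the one in Step 1. We obtain a solution $z^\varsigma=\bar z+\varphi$ of \eqref{norm} for each $\varsigma\in[-1,1]$.

\smallskip
\textbf{Step 5: properties of the solutions.} Property (3) is \eqref{ubound}. Away from $t=0$, the right sides of the first two equations in \eqref{norm} are bounded in $V$. Maximal regularity for $A^2$ in $V$ gives (2), and with it the boundary conditions and the energy identity between positive times. By \eqref{GN},
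\[
z^\varsigma(t)\to(\Phi_0^R,0)\ \text{ in }V\ \text{ as }t\to0,\qquad\|z^\varsigma(t)\|_{H^3}\le Ct^{-3/8}.
\]
Hence $\mu_\phi,\mu_\psi\in L^2(0,T;V)$ and $\partial_t\phi,\partial_t\psi\in L^2(0,T;V^*)$, and \eqref{energy} holds from $t=0$. So each $z^\varsigma$ gives a weak solution.

Suppose that $z^\varsigma=z^{\hat\varsigma}$ on $(0,T')$. The Lipschitz estimates of Step 3 hold pointwise in time. Gronwall's lemma for weakly singular kernels then gives equality on $(0,T)$. Let $F$ and $\varphi^\infty$ now denote the differences of the corresponding functions in \eqref{ansatz}. Then $F+\mathcal B\varphi^\infty=0$ in $\Omega$, and so
\[
\partial_t\varphi^\infty+\Delta^2\varphi^\infty=\mathbf 1_{\R^3\setminus\Omega}\,\mathcal B\varphi^\infty .
\]
As $\nabla\Phi$ is bounded outside $\Omega$, we get $\|\varphi^\infty\|_{\cX^\alpha}\le CT^{1/4}\|\varphi^\infty\|_{\cX^\alpha}$. For small $T$ this forces $\varphi^\infty=0$, hence $F=0$, and hence $(\varsigma-\hat\varsigma)\varphi_*=0$ on $(0,T)$. By self-similarity, $\varphi_*$ does not vanish on $(0,T)$. So $\varsigma=\hat\varsigma$, which proves (1) and completes the proof of Theorem \ref{main}. \qed

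\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.} Choose $t_1<T$ such that the solutions with $\varsigma=0$ and $\varsigma=1$ differ at time $t_1$. Take as initial data their values at times $t_n\downarrow0$. These values are uniformly separated and converge to $(\phi_0,\psi_*)$ in $V^2$. The corresponding strong solutions are time translates of the two given solutions, which are continuous in $V^2$. \qed

\appendix
\section{An Auxiliary Lemma}

\begin{lemma}\label{lem:packet}
Let $\Theta^0$ be given by \eqref{packet}. There is a smooth radial function $\tilde\Theta^0(x,t)$, supported in $\{\frac23\le|x|\le\frac52\}$, such that $b=\partial_s\tilde\Theta^0/s$ satisfies, for all $j,N\in\mathbb N$ and small $h$,
\begin{gather*}
|(h\partial_s)^jb|\le C_je^{-t/2},\qquad|\partial_tb+h^4D_0^2b|\le C_Nh^Ne^{-t/2},\\
|\nabla(\Theta^0-\tilde\Theta^0)|+|\nabla^2(\Theta^0-\tilde\Theta^0)|\le C_Nh^N(1+t)^{-3/4}.
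\end{gather*}
If $t_h\to t$ as $h\to0$, then $(h\partial_s)^jb(t_h)-\mathbf 1_Ia(t)\sin^{(j)}(s/h)\to0$ in $L^2(J)$.
\end{lemma}

\begin{proof}
The odd extension $U$ of $s\Theta^0$ solves $\partial_tU+h^4\partial_s^4U=0$ on $\R$. Let $\vartheta_1$ be an even cut-off, equal to $1$ near $\pm1$ and supported in $\{0.9\le|k|\le1.1\}$. Write $U=U^\sharp+U^\flat$ with $U^\sharp=\vartheta_1(-ih\partial_s)U$.

The envelope $\vartheta_h$ varies on the scale $\sqrt h$, so every Schwartz seminorm of $U^\flat(0)$ is $O(h^N)$. The same holds for $U^\flat(0)/s$ as a function on $\R^3$. Its evolution $U^\flat/s$ is therefore bounded, with its derivatives, by $C_Nh^N(1+h^4t)^{-3/4}$.

Next, $U^\sharp(t)=h^{-1}\mathsf H_t(\cdot/h)*U(0)$, where $\mathsf H_t$ has Fourier transform $\vartheta_1(k)e^{-tk^4}$. Since $0.9^4>\frac12$, all Schwartz seminorms of $\mathsf H_t$ are $O(e^{-t/2})$. Hence
\[
|(h\partial_s)^jU^\sharp|\le C_{j,N}\,he^{-t/2}\big(1+h^{-1}\operatorname{dist}(|s|,I)\big)^{-N}.
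\]
Let $\tilde\Theta^0=\vartheta_2(s)U^\sharp/s$, where $\vartheta_2\in C_c^\infty(\frac23,\frac52)$ equals $1$ on $[\frac34,\frac94]$. The three estimates follow, because $U^\sharp/s$ solves the biharmonic heat equation in $\R^3$ and $U^\sharp$ is odd. At an interior point $s$ of $I$,
\[
h^{-1}(h\partial_s)^jU^\sharp(s,t_h)=-a(t)s^2\cos^{(j)}(s/h)+o(1),
\]
while outside $I$ the left side tends to zero. Dominated convergence gives the last assertion.
\end{proof}

\end{document}
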